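\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{\bf Finiteness of normal bundles to collapsing souls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the lower bound on the volume of the soul from the
Belegradek--Kapovitch finiteness theorem for nonnegatively curved vector
bundles, in all dimensions and for all fundamental groups. We also show
that this bound does not follow from the remaining assumptions.
\end{abstract}

\section{Introduction}

A complete open manifold $N$ with $\sec(N)\ge 0$ is diffeomorphic to the
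normal bundle of its soul $S$ \cite{CG}. Belegradek and Kapovitch
\cite[Theorem 1.2]{BK} proved that only finitely many such bundles occur if
$S$ can be homotoped into a noncollapsed region of bounded diameter
{\it and} $\vol(S)$ is bounded below. They suspected that the second
assumption is a consequence of the first, and hence can be dropped. We show
that it can be dropped, although it is not a consequence.

As in \cite{BK}, two vector bundles are {\it topologically (smoothly)
equivalent} if one is isomorphic to the pullback of the other by a
homeomorphism (diffeomorphism) of the bases.

\begin{thm}\label{main}
Fix $n$ and positive $D$, $r$, $v$. Consider all complete open
$n$-manifolds $N$ with $\sec(N)\ge0$, and all souls $S\subset N$ whose
inclusion is homotopic to a map $f$ with $\diam f(S)\le D$ and
$\vol B(p,r)\ge v$ for some $p\in f(S)$. The normal bundles of these souls
fall into finitely many topological equivalence classes.
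\end{thm}

By smoothing theory \cite{KS}, the manifolds $N$ therefore have finitely many
diffeomorphism types, and the bundles with $\dim S\ne4$ fall into finitely
many smooth equivalence classes. We do not obtain smooth equivalence for
four-dimensional souls. The assumption on $f$ cannot be replaced by its
rational homology analogue, see \ref{lens}.

\begin{thm}\label{example}
There is a sequence of metrics on $S^2\times\R^2$ that satisfy the
assumptions of \ref{main} with fixed $D,r,v$, and whose souls have areas
tending to zero.
\end{thm}

Thus \ref{main} cannot be reduced to \cite{BK} by a volume estimate. The
later finiteness theorems for Riemannian submersions by Tapp \cite{Ta} and
Kapovitch \cite{Ka} do not apply either, since they need a noncollapsed base.
Nor would it be enough to control $N$, because one manifold can have
infinitely many nonhomeomorphic souls, even of bounded diameter and curvature
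\cite{Be,KPT1}.

The Sharafutdinov retraction $N\to S$ is a smooth Riemannian submersion
\cite{Pe2,Wi2}. Our main geometric tool restricts the way in which the base
of such a map can collapse.

\begin{thm}\label{asph}
Let $P_i\co N_i\to S_i$ be smooth Riemannian submersions of complete
manifolds with $\dim N_i=n$, $\sec(N_i)\ge-1$ and $\vol B(p_i,1)\ge v>0$.
Suppose that $(S_i,P_i(p_i))$ converges to $Y$, and let $y_i\to y\in Y$. Then
for each small $\rho>0$ and all large $i$, the ball $B(y_i,\rho)$ is
aspherical and has virtually polycyclic fundamental group.
\end{thm}

Local asphericity takes over the role that Perelman's stability theorem for
the souls plays in \cite{BK}. It allows us to build homotopy equivalences with
small tracks from the souls to finitely many model manifolds, and then to
deform them to homeomorphisms.

Section \ref{prelim} collects facts on convergence, and Section \ref{local}
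proves \ref{asph}. Section \ref{control} contains the controlled surgery.
Section \ref{tech} establishes a lifting property for the Sharafutdinov
retraction, from which \ref{main} is deduced in Section \ref{final}. The
examples are in the appendix.

\section{Convergence and horizontal lifts}\label{prelim}

Convergence is in the pointed Gromov--Hausdorff sense, and we pass to
subsequences freely. We use the following facts.

(a) If $n$-manifolds $N_i$ with a lower curvature bound converge to an
$n$-dimensional space $X$, then on bounded open subsets of $X$ the Hausdorff
approximations can be taken to be open embeddings into $N_i$ (Perelman, see
\cite{Ka}).

(b) In an Alexandrov space, the distance from a point has no critical points
in a small punctured ball. In nonnegative curvature it also has none outside
a large ball. Absence of critical points on a compact annulus passes to
approximating spaces, and it makes the inclusion of the inner ball into the
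outer one a homotopy equivalence \cite{Pe1}. We combine this with the
following remark, which we call {\it nesting}: if
$A\subset B\subset A'\subset B'$, and $A\subset A'$ and $B\subset B'$ are
homotopy equivalences, then so is $A\subset B$.

(c) If $\sec(N)\ge-1$ and $\vol B(x,1)\ge v$, then points $a,b\in B(x,1)$ with
$|ab|\le r_0$ are joined by paths $\lambda(a,b)$ of length $\le C|ab|$ that
depend continuously on $(a,b)$. Here $r_0,C$ depend only on $n,v$. This is
the deformation onto the diagonal of Grove and Petersen \cite{GP}, whose
construction is local.

(d) A limit $P\co X\to Y$ of Riemannian submersions is a submetry, that is,
it maps balls onto balls of the same radius. Fibers converge to fibers. At
each point $P$ has a differential, which is a homogeneous submetry of the
tangent cones \cite[\S\S2--3]{KL}.

\medskip
Call a sequence of Riemannian submersions $P_i\co(N_i,x_i)\to(S_i,y_i)$
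{\it thick} if $\sec(N_i)\ge-R_i^{-2}$ and $\vol B(x_i,R_i)\ge vR_i^n$ for some
$v>0$ and $R_i\to\infty$. By volume comparison, every blow-up of a sequence
as in \ref{asph} is thick. For a thick sequence, (c) provides the paths
$\lambda$ on any ball $B(x_i,R)$ for large $i$, with $C$ independent of $R$.

We write $a\cdot c$ for the endpoint of the horizontal lift, starting at $a$,
of a rectifiable path $c$. It is continuous in $(a,c)$ on paths of bounded
length. Below, ``bounded'' means bounded independently of $i$, and all points
of $N_i$ are at bounded distance from the base point. We write $a\sim b$ if
$a$ and $b$ are joined by a path lying in a bounded part of one fiber.

\begin{lem}\label{lift}
In a thick sequence the following hold, continuously in families.

{\rm(1)} If $\gamma$ is a path of bounded length from $a$ to $b$, then
$a\cdot P_i\gamma\sim b$.

{\rm(2)} Paths $\gamma,\gamma'$ of bounded length with the same endpoints are
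homotopic through such paths. Hence $a'\cdot P_i\gamma\sim a'\cdot P_i\gamma'$
for every $a'$ in the fiber of their initial point.
\end{lem}
\begin{proof}
For (1) use $t\mapsto\gamma(t)\cdot P_i\gamma|_{[t,1]}$. For (2), the paths
$\lambda(\gamma(0),\gamma(t))\,\gamma|_{[t,1]}$ deform $\gamma$ to
$\lambda(\gamma(0),\gamma(1))$. Project the resulting homotopy from $\gamma$
to $\gamma'$ and lift it at $a'$.
\end{proof}

\section{Local asphericity results}\label{local}

We need these properties of a submetry $P\co\R^m\to Y$ from
\cite[\S1.2, \S12]{KL}. For each $y\in Y$, minimizing geodesics of some
length $r(y)>0$ start in all directions at $y$, so the fiber $P^{-1}(y)$ has
reach $\ge r(y)$. Over the open dense regular part $Y_{reg}$, the map $P$ is a
$C^{1,1}$ Riemannian submersion. The preimages of the other strata are nowhere
dense sets of locally positive reach, so they have measure zero. Finally, if
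all tangent cones of all fibers are linear subspaces, then $P$ is
{\it transnormal}: a line normal to one fiber is normal to every fiber that
it meets.

\begin{prop}\label{trans}
If $P\co\R^n\to Y$ is the limit of a thick sequence, then $P$ is transnormal.
\end{prop}
\begin{proof}
Suppose that the tangent cone $V$ of a fiber at a point $x$ is not linear. It
is a closed convex cone, so $\R^n\setminus V$ is star-shaped about any
$-w\notin V$ with $w\in V$. The same fiber has a point $x'$ where its tangent
cone $V'$ is a proper linear subspace \cite[4.15]{Fe}.

Choose $x_i\to x$ and $x_i'\to x'$ in one fiber of $P_i$, and blow up slowly
at both points by the same factors. This gives two thick sequences with the
same bases. Their limits are the differentials of $P$ at $x$ and $x'$, whose
fibers over the vertex are $V$ and $V'$. Put
$$\theta(b)=x_i'\cdot P_i\lambda(x_i,b),\qquad
\theta'(b)=x_i\cdot P_i\lambda(x_i',b).$$
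These maps preserve the fibers of $P_i$, and they exchange the bounded regions
around $x_i$ and $x_i'$. By \ref{lift},
$\theta\theta'(b)\sim x_i'\cdot P_i\lambda(x_i',b)\sim b$, continuously in $b$.

Identify both regions with domains in $\R^n$ by (a). The map $\theta'$ takes
the unit sphere of $(V')^\perp$ into a fixed compact subset of
$\R^n\setminus V$, and the image contracts in a larger such subset. Applying
$\theta$, we see that this sphere is null-homotopic in $\R^n\setminus V'$,
which is false.
\end{proof}

The next result is related to Boltner's theorem that an equidistant foliation
of Euclidean space has an affine leaf \cite{Bo}. We give a direct proof that
needs no smoothness.

\begin{prop}\label{flat}
Let $P\co\R^m\to Y$ be a transnormal submetry onto a compact space of
dimension $d$. Then some limit of translates $P(w_j+\,\cdot\,)$ is an
orthogonal projection $\R^m\to\R^d$ followed by the quotient map of a
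crystallographic group.
\end{prop}
\begin{proof}
Reach is upper semicontinuous \cite[4.13]{Fe}. By Baire's theorem it is
uniformly bounded below for the fibers over some open subset of $Y_{reg}$.
Inside that subset choose a small ball $O$ with coordinates given by the
distances to $d$ nearby points. Their compositions $u_1,\dots,u_d$ with $P$
are distance functions to fibers. On $\Omega=P^{-1}(O)$ their gradients are
uniformly independent and locally Lipschitz with a uniform constant.

For $x\in\Omega$ and $c$ in the unit ball of $\R^d$, set
$\xi=\sum c_a\nabla u_a(x)$. Let $A(x,c)$ be the symmetric operator given by
restricting the form $\sum c_a\mathrm{Hess}\,u_a$ to the vertical space at
$x$. It is defined almost everywhere. For a linear map
$\omega\co\R^m\to\R^d$, let $J_\omega(t)$ be the Jacobian of
$$(x,c)\mapsto(x+t\xi,\ \omega\xi)\in\R^m\times\R^d.$$
Almost every point has at most one preimage under this map. Indeed, $\xi$ is
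horizontal at $z=x+t\xi$, and the pair $(z,\xi)$ determines $(x,c)$. For
almost every $z$ the horizontal space has dimension $d$, and on it $\omega$
either is injective or has image of measure zero. So for $0\le t\le R$, the
integral of $|J_\omega(t)|$ over $\{|x|\le R\}$ is $O(R^m)$.

If $\omega$ is the orthogonal projection onto the horizontal space at a given
point $x$, then a Schur complement computation at that point gives
$$|J_\omega(t)|=|\nabla u_1\wedge\dots\wedge\nabla u_d|\,|\det(I+tA)|.$$
By the Cauchy--Binet formula, this is at most the sum of the $|J_\omega(t)|$
over the coordinate projections $\omega$. Next,
$$R\|A\|\le C(m)\,\frac1R\int_0^R|\det(I+tA)|\,dt,$$
because the average bounds the coefficients of the characteristic polynomial
of $RA$, including the leading coefficient $1$. Hence the integral of $\|A\|$
over $\{|x|\le R\}$ is $O(R^{m-1})$. It follows that there are balls
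$B(w_j,j)$ over which this integral tends to zero.

Replace $P$ by a limit of the corresponding translates. The gradients of the
$u_a$ converge locally uniformly and their Hessians converge weakly, so now
$A=0$ almost everywhere. Normal lines to the fibers over $O$ are limits of
such lines for the translates, and they remain normal to the regular fibers
that they meet: the horizontal spaces converge over the dense open subset
$Y'\subset Y_{reg}$ where the reach is locally bounded below. We use this only
over $Y'$.

Almost every fiber over $O$ is totally geodesic, hence a union of affine
subspaces. Fix one of these subspaces, with direction $V$. By the reach bound,
the nearby ones lie at constant distance from it, so they are parallel to it.
Thus $V^\perp$ is the horizontal space throughout a tube around this subspace.
For any $z\in P^{-1}(Y')$, the lines in $z+V^\perp$ that join $z$ to the tube
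are horizontal, and their directions span $V^\perp$. So $V$ is the vertical
space at $z$. By density, $P$ is invariant under $V$. It descends to a
submetry $\R^d\to Y$ between spaces of equal dimension, which is an orbifold
covering by \cite[Theorem 1.2]{La}.
\end{proof}

We turn to \ref{asph}. Let $P\co X\to Y$ be the limit submetry, and put
$k=\dim S_i$ and $l=\dim Y$. Call $y\in Y$ {\it good} if the conclusion of
\ref{asph} holds along a subsequence. By (b), this depends neither on the
small radius nor on the choice of $y_i$. It suffices to prove that every point
of every such limit is good, since this can then be applied to any
subsequence. The next two lemmas do so by downward induction on $l$.

\begin{lem}\label{A}
If \ref{asph} holds for limits of dimension $>l$, then $Y$ has a good point.
\end{lem}
\begin{proof}
Regular points form dense $G_\delta$ sets and $P$ is open, so there is a
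regular point $x\in X$ such that $y=P(x)$ is regular. Choose $x_i\to x$ and put
$y_i=P_i(x_i)$. If $l=k$, small balls around $y_i$ are contractible by (a)
and (b).

Let $l<k$. Distance coordinates at $y$ fiber a neighborhood of $y_i$ over a
ball in $\R^l$. Rescale so that the fiber through $y_i$ has diameter one. The
new limit of $S_i$ is $\R^l\times Y_1$, where $Y_1$ is compact and is not a
point (see \cite{FY} and \cite[\S4]{KPT2}). The new limit of $N_i$ is $\R^n$.
Nesting with the preimages of balls in $\R^l$ shows that the original small
ball is homotopy equivalent to the rescaled ball $B_i=B(y_i,\rho)$, for a
large fixed $\rho$.

Horizontal lifts of parallel lines are parallel lines, so the new limit
submetry is the product of $\mathrm{id}_{\R^l}$ with a submetry onto $Y_1$. By
\ref{trans} and \ref{flat}, after moving $x_i$ in its fiber we may assume that
the limit is
$$\R^n\stackrel{T}{\longrightarrow}\R^e=\R^l\times\R^d
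\longrightarrow\R^e/G .$$
Here $T$ is an orthogonal projection and $G$ is a crystallographic group of
$\R^d$. We shall construct a corresponding $G$-cover of $B_i$.

Transfer $T$ to the bounded parts of $N_i$ by (a). Since $G$ is discrete,
\begin{itemize}
\item[$(*)$] $T$ varies by $o(1)$ along any path in a bounded region whose
projection to $S_i$ has diameter $o(1)$.
\end{itemize}
We claim that for $a,a'$ in one fiber there is a unique $g(a,a')\in G$ with
\begin{equation}\label{cocycle}
T(a'\cdot c)=g(a,a')\,T(a\cdot c)+o(1)
\end{equation}
for all paths $c$ of bounded length starting at $P_i(a)$.

To see this, take two such paths $c,c'$. Join $a\cdot c$ to $a\cdot c'$ by a
path $\gamma$ that approximates a segment parallel to $\ker T$ followed by a
segment orthogonal to it. By \ref{lift}(2),
$a'\cdot(c\,P_i\gamma)\sim a'\cdot c'$. So $(*)$ gives
$$|T(a'\cdot c)-T(a'\cdot c')|\le|T(a\cdot c)-T(a\cdot c')|+o(1),$$
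and the reverse inequality holds by symmetry. By \ref{lift}(1) and $(*)$, every
point of $\R^e$ is a limit of points $T(a\cdot c)$. Hence, along any sequence
of pairs $(a,a')$, the correspondence $T(a\cdot c)\mapsto T(a'\cdot c)$
subconverges to an isometry of $\R^e$. This isometry covers the identity of
$\R^e/G$, so it belongs to $G$. The claim follows, uniformly on bounded sets.

By uniqueness and \ref{lift}(1), $g$ is locally constant and
$g(a,a'')=g(a',a'')g(a,a')$. So it defines a principal $G$-cover $\hat S_i$ of
a large ball around $y_i$. Its points are classes $[a,h]$ with $h\in G$, where
$[a,hg(a,a')]=[a',h]$. The equivariant map $\hat T[a,h]=hT(a)$ is well defined
up to $o(1)$.

The lift of a path $c$ from $[a,h]$ ends at $[a\cdot c,h]$. Therefore, on
bounded scales, $\hat T$ is a submetry up to an error $o(1)$. Moreover, two
points of $\hat S_i$ over the same point of $S_i$ coincide if their images
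under $\hat T$ are $o(1)$-close and stay away from the points with nontrivial
isotropy. Hence $\hat T$ is an $o(1)$-Hausdorff approximation over each unit
ball away from the boundary, and this is uniform by equivariance.

Yamaguchi's fibration theorem \cite{Ya}, whose construction is local, now
approximates $\hat T$ by a bundle projection over $B^l\times\R^d$, where $B^l$
is a large ball. The preimage of each convex open subset is homotopy
equivalent to the fiber. By nesting, so is the preimage of $B_i$ in
$\hat S_i$. For the same reason, so is a small ball in $S_i$ near a regular
point of $\R^e/G$. That point is good because $e>l$. Thus $B_i$ is aspherical,
and $\pi_1(B_i)$ has a virtually polycyclic normal subgroup with quotient $G$.
\end{proof}

\begin{lem}\label{B}
If every $l$-dimensional limit as in \ref{asph} has a good point, then all
points of such limits are good.
\end{lem}
\begin{proof}
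Assume $l>0$ and fix $y\in Y$. Blow up at $y_i$ so slowly that balls of any
fixed radius in the new scale are homotopy equivalent to the original small
ball. The new limit is a homogeneous submetry from a cone onto $T_yY$.

Suppose that this cone is written as $\R^j\times H$, with the submetry
independent of the first factor; initially $j=0$. If a point of $H$ other than
the vertex is mapped to the vertex, take the differential at that point. By
homogeneity this increases $j$, while the base stays the same. After finitely
many steps and a diagonal argument, we have a thick sequence, with base points
$x_i$ over $y_i$, whose limit satisfies
$$P\co\R^j\times H\to T_yY,\qquad P(w,h)=P(0,h),\qquad P|_H\text{ is proper}.$$

Let $O\subset O^+\subset S_i$ be balls of small radii $\eta$ and $2\eta$ whose
centers converge to a good point of $T_yY$. Let $B\subset B^+$ be balls around
$y_i$ of fixed radii, with $O^+\subset B$ and with $B^+$ large enough to
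contain all the paths below. The homotopy fiber $\Phi$ of $O\to B$ is the
space of paths in $B$ from $y_i$ to $O$. By (b) it is weakly equivalent to the
analogous space $\Phi^+$ for $O^+\subset B^+$. We first show that paths ending
in $O$ can be shortened continuously.

Let $c$ be a path of bounded length $\ell$ from $y_i$ to $O^+$, and put
$a=x_i\cdot c$. Deform $c$ to $P_i\lambda(x_i,a)$ by \ref{lift}(2). Write
$a=(w,h)$ using (a), and continue through the paths $P_i\lambda(x_i,(tw,h))$
as $t$ decreases to $0$. The endpoint moves by $o(1)$. The lengths stay below
$C_1(\ell+1)$, and the final length is at most $C_1$ because $P|_H$ is proper.
Here $C_1\ge1$ does not depend on $\ell$, as long as $i$ is large.

Cover $B$ by $k+1$ open sets, each a disjoint union of tiny sets. On each of
them choose paths $c_s$ of bounded length from $y_i$ to the points $s$ of the
set, continuously in $s$. A path $c$ starting at $s$ can be deformed to
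$c_s^{-1}c_sc$, after which the above deformation applies to $c_sc$. This only
enlarges $C_1$. Now perform the $k+1$ deformations in turn. Each is stopped at
a time given by a cutoff function of $s$, and for every $s$ at least one is
run to the end. The final length is then bounded independently of $\ell$.
Finally, push the endpoint back into $O$ along a gradient-like field of the
distance from the center. We obtain a constant $L$ and a deformation of all
paths from $B$ to $O$ of length $\le L+1$ to paths of length $\le L$ ending in
$O$. It fixes the initial points and keeps the endpoints in $O^+$.

A compact family in $\Phi$ can be made uniformly Lipschitz and then cut into
pieces of length $\le1$. Work backwards from the ends of the paths, applying
the deformation each time a piece is added. In $\Phi^+$ the family becomes
homotopic to a family of paths of length $\le L$. By \ref{lift}(2), it therefore
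factors up to homotopy through the map
$$M=B(x_i,L+1)\cap P_i^{-1}(O)\to\Phi^+,\qquad a\mapsto P_i\lambda(x_i,a).$$

This map extends to the compact closure of $M$, so $\pi_0(\Phi)$ is finite.
Hence the image of $\pi_1(O)$ has finite index in $\pi_1(B)$, and $\pi_1(B)$ is
virtually polycyclic.

Since $O$ is aspherical, the loop space $\Omega\tilde B$ of the universal cover
is weakly equivalent to a cover of a component of $\Phi$. Every homology class
of that cover comes from a cover of the $n$-manifold $M$. So the homology of
$\Omega\tilde B$ vanishes in degrees above $n$. We finish with Serre's
classical argument, which was applied to Riemannian submersions in \cite{GW}.
Fix a field, and let $s,t$ be the top degrees of the homology of $\tilde B$
and $\Omega\tilde B$. The term $E^2_{s,t}$ survives in the spectral sequence of
the path fibration, so $s=t=0$. Thus $\tilde B$ is acyclic over every field,
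and hence contractible.
\end{proof}

\section{Controlled homotopy equivalences}\label{control}

A map $g\co M\to S$ is an {\it $\e$-equivalence} if it has a homotopy inverse
$h$ such that the tracks of a homotopy $gh\simeq\mathrm{id}$, and the
$g$-images of the tracks of a homotopy $hg\simeq\mathrm{id}$, have diameter
$<\e$. The following is a collapsing version of the Chapman--Ferry theorem
\cite{CF}. The method goes back to Quinn \cite{Qu} and Yamasaki \cite{Ys}; see
also \cite{PY}.

\begin{prop}\label{rigid}
Let $S_i$ be closed $k$-manifolds with $k\ge4$, $\sec\ge-1$ and virtually
abelian fundamental groups. Suppose that they converge to a compact space $Y$
and satisfy the conclusion of \ref{asph}. Then there is $\e>0$ such that, for
large $i$, every $\e$-equivalence from a closed smooth $k$-manifold to $S_i$
is homotopic to a homeomorphism.
\end{prop}

We quote the following results. Here $K$-theory is nonconnective,
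$\mathbf L$ is the periodic quadratic $L$-spectrum of $\Z$, and everything is
twisted by the orientation character.

(i) For torsion-free virtually polycyclic groups, the assembly maps in $K$-
and $L$-theory of the integral group ring are isomorphisms \cite{BFL}.

(ii) A Karoubi filtration of additive categories gives long exact sequences
in $K$ and $L^{-\infty}$ \cite{CP}. Also, $K$-theory commutes with products
\cite{KW}, and hence with ultraproducts. So does $L^h$, since it is defined by
forms and formations.

(iii) Over a fixed compact polyhedron $E$, sufficiently small isomorphisms of
geometric modules have zero Whitehead torsion \cite{Qu}. The controlled
$L$-groups over $E$ are stably $H_*(E;\mathbf L)$, and forgetting control is
assembly. The controlled obstruction of a normal map to a manifold is the
$\mathbf L$-homology class of its normal invariant \cite{PQR,Ra}.

\begin{proof}[Proof of \ref{rigid}]
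Suppose that $g_i\co M_i\to S_i$ are $\e_i$-equivalences with $\e_i\to0$, none
of which is homotopic to a homeomorphism.

{\it Step 1: a fixed control space.} Let $l=\dim Y$. Choose finite covers
$\mathcal B_l,\dots,\mathcal B_0$ of $Y$ by small balls as in \ref{asph}, each
with mesh much smaller than the Lebesgue number of the preceding one. Then
choose a much finer open cover of multiplicity $\le l+1$. To each $j$-simplex
$\sigma$ of its nerve assign a ball of $\mathcal B_j$ that contains the
Lebesgue ball around a common point of the vertices of $\sigma$. The balls
assigned to the proper faces of $\sigma$ lie well inside this ball. By (b) and
\ref{asph}, for large $i$ these balls give compact aspherical polyhedra
$D_{i,\sigma}\subset S_i$ with virtually polycyclic fundamental groups. They
increase with $\sigma$.

Let $K$ be the barycentric subdivision of the nerve, and put
$$E_i=\bigcup_{\sigma_0<\dots<\sigma_j}[\sigma_0,\dots,\sigma_j]\times
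D_{i,\sigma_0}\ \subset\ K\times S_i .$$
Partitions of unity give equicontinuous maps $S_i\to K$ whose graphs lie in
$E_i$. So $S_i$ is a retract of $E_i$, and the control of $g_i$ over $K$ tends
to zero.

{\it Step 2: control over $K$ and over $E_i$.} Fix a nonprincipal ultrafilter
on $\mathbb N$. Limits and the words ``almost all'' refer to it, first in an
auxiliary index $m$ and then in $i$. We define two additive categories with
involution, $\mathcal D$ and $\mathcal C$. In both, an object is a family,
indexed by $(i,m)$, of finitely generated free $\Z$-modules with bases labelled
by points of $E_i$. A morphism is a family of integer combinations of paths
joining the labels. In $\mathcal D$ we require that, for almost all $i$, the
diameters of the paths in $E_i$ tend to zero with $m$. In $\mathcal C$ we only
require that their diameters in $K$ have $\lim_i\lim_m=0$. Morphisms are
identified if they agree almost everywhere after homotopies of paths that
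satisfy the same size condition.

We claim that $\mathcal D\to\mathcal C$ induces isomorphisms on $K_*$ and
$L^h_*$. This functor is bijective on objects. So, whenever it is an
isomorphism on $K_*$, the Rothenberg sequences show that the assertions for
$L^h$ and for $L^{-\infty}$ are equivalent.

Split $K$ into two subpolyhedra. The objects whose supports tend to one of the
pieces give a Karoubi filtration. So by (ii), the groups $K_*$ and
$L^{-\infty}_*$ of both categories have Mayer--Vietoris sequences. They are
also invariant under homotopies of $E_i$ that cover a fixed homotopy of $K$.
Indeed, for the product with a half-line, with locally finite modules, they
vanish by the Eilenberg swindle that uses translation by $1/m$. The
Mayer--Vietoris sequence for $[0,\infty)=[0,1]\cup[1,\infty)$ then shows that
the product with $[0,1]$ does not change them.

We prove the claim by induction on the dimension of $K$ and the number of its
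top simplices, allowing constant systems of fibers as well. Let $\Delta'$ be a
smaller concentric copy of a top simplex $\Delta$. Over $\Delta'$ and
$\partial\Delta'$ the space $E_i$ is a product. The closure of
$K\setminus\Delta'$ deformation retracts to $K\setminus\mathrm{int}\,\Delta$,
and the deformation lifts to $E_i$. This reduces the claim to the case where
$K$ is a point and $E_i=D_{i,\sigma}$. Then $\mathcal C$ is an ultraproduct of
categories of free $\Z[\pi_1E_i]$-modules. For fixed $i$, the argument of the
last paragraph shows that the fully controlled groups form a homology theory
in $E_i$. Its coefficients are the ultrapowers of the groups of $\Z$, by (ii).
So the maps in question are ultraproducts of assembly maps \cite{WW}, and they
are isomorphisms by (i). This proves the claim.

It follows that every isomorphism in $\mathcal C$ has zero torsion in
$\mathrm{Wh}(\pi_1S_i)$ for almost all $(i,m)$. Indeed, its source and target
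are stably isomorphic in $\mathcal D$, by injectivity on $K_0$. The class of
the resulting automorphism comes from $K_1(\mathcal D)$, and (iii) applies. In
particular, $g_i$ is simple for almost all $i$. Also, forgetting control maps
$L^h_*(\mathcal C)$ to the ultraproduct of the groups $L^s_*(\Z[\pi_1S_i])$.

{\it Step 3: surgery.} Use triangulations whose mesh tends to zero with $m$.
The quadratic kernels of the $g_i$ define an element of $L^h_k(\mathcal D)$.
They are contractible in $\mathcal C$, so this element is zero. By (iii) and
the retraction $E_i\to S_i$, the normal invariant of $g_i$ vanishes in
$H_k(S_i;\mathbf L)$ for almost all $i$. Since $\dim S_i=k$, the map
$$H_j(S_i;\mathbf L\langle1\rangle)\to H_j(S_i;\mathbf L)$$
is injective for $j=k$ and surjective for $j=k+1$. In these two degrees its
source is the set of normal invariants of $S_i$ and of $S_i\times[0,1]$ rel
boundary, respectively \cite{Ra}. So $g_i$ is normally cobordant to the
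identity.

The kernels of the normal cobordisms define an element of
$L^h_{k+1}(\mathcal C)$, and it comes from $\mathcal D$. Hence, for almost all
$i$, the surgery obstruction in $L^s_{k+1}(\Z[\pi_1S_i])$ lies in the image of
$H_{k+1}(S_i;\mathbf L)$. Cancel it by attaching a normal map to
$S_i\times[0,1]$ that is a homeomorphism on the boundary. Surgery now gives an
$s$-cobordism from $g_i$ to a homeomorphism. The topological $s$-cobordism
theorem holds for $k\ge5$ \cite{KS}, and for $k=4$ when the group is virtually
abelian \cite{FQ}. This is a contradiction.
\end{proof}

\section{Main technical results}\label{tech}

Let $N_i,S_i,f_i,p_i$ be a sequence as in \ref{main}, with $\dim S_i=k$. Let
$(X,p)$ be the limit of $(N_i,p_i)$. It is a nonnegatively curved
$n$-dimensional Alexandrov space. By the soul and splitting theorems for such
spaces, $\Pi=\pi_1(X)$ is finitely generated and virtually abelian.

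Let $W_R$ be the preimage of $B(p,R)$ in the universal cover $\tilde X$. We
always take $R\ge R_0$, where $R_0>D+1$ is so large that $B(p,R)\to X$ is a
homotopy equivalence. Then $W_R$ is simply connected. By (a), balls
$B(p,R_i)$ with $R_i\to\infty$ embed in $N_i$. This gives homomorphisms
$\phi_i\co\Pi\to\pi_1(N_i)=\pi_1(S_i)$ and $\Pi$-invariant Riemannian metrics
$g_i$ on $W_{R_i}$.

By the splitting theorem \cite{CG},
$$(\tilde N_i,\tilde S_i)=(N_i^0\times\R^d,\ \Sigma_i\times\R^d),$$
where $\Sigma_i$ is compact and simply connected, and the deck transformations
are products of isometries. We may assume that $d$ is constant. The group
$\Pi$ acts on $(N^0_i,\Sigma_i)$ through $\phi_i$. The Sharafutdinov
retraction, followed by the projection $\mathrm{pr}\co\tilde S_i\to\Sigma_i$,
gives a $\Pi$-equivariant Riemannian submersion
$$q_i\co(W_{R_i},g_i)\to\Sigma_i.$$

Regard $f_i$ as a map into $B(p,R_0)$. It gives a subgroup $\Gamma_i\le\Pi$
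that $\phi_i$ maps isomorphically onto $\pi_1(S_i)$. It also gives a
$\Gamma_i$-equivariant lift $\tilde f_i\co\tilde S_i\to W_{R_0}$ such that
$q_i\tilde f_i$ is equivariantly homotopic to $\mathrm{pr}$. In particular,
$q_i$ is surjective on homotopy groups.

A {\it shortening} of a path $\gamma$ is a continuous family of paths
$\beta(t)$ from $\gamma(0)$ to $\gamma(t)$, with $\beta(0)$ constant. Its
{\it size} is the supremum of their lengths. The use of such families is
inspired by Nabutovsky and Rotman \cite{NR}.

\begin{lem}\label{short}
There is $L_1$ such that, for large $i$, every path in $\Sigma_i$ has a
shortening of size $\le L_1$.
\end{lem}
\begin{proof}
By (b), a large ball $B\subset\tilde X$ is homotopy equivalent to $\tilde X$,
and hence to any $W_R$ that contains it. Deforming
$\tilde f_i|_{\Sigma_i\times0}$, we get a $g_i$-smooth map
$s_i\co\Sigma_i\to B$ such that $q_is_i$ has degree one.

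For each $\ell$, the loops of $g_i$-length $\le\ell$ based in $B$ contract
through loops of bounded $g_i$-length. Indeed, by the Arzel\`a--Ascoli theorem
they are uniformly close to members of a fixed finite set of loops in
$\tilde X$. Fix contractions of these, and replace the loops of each
contraction by broken $\lambda$-paths with a fixed number of breaks.

Consequently, paths in $B$ have shortenings of size $\le L_0$ for some constant
$L_0$. To construct one, subdivide the path finely, join its initial point to
the division points by paths of bounded length, and use the contractions to
pass from each of these paths to the next.

Now let $\gamma$ be a smooth path in $\Sigma_i$ that is transverse to $q_is_i$,
also at its endpoints. The compact $1$-manifold
$\{(t,w):\gamma(t)=q_is_i(w)\}$ has an odd number of boundary points with
$t=0$. So it contains an arc $(t(u),w(u))$ that runs from $t=0$ to $t=1$. Let
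$\beta$ be a shortening of $u\mapsto s_i(w(u))$ of size $\le L_0$. The paths
$$(q_i\beta(u))\ \gamma|_{[t(u),1]}$$
deform $\gamma$, with its endpoints fixed, to a path of length $\le L_0$. By
approximation, every path of length $\le L_0+2$ deforms to one of length
$\le L_0+1$ through paths of length $\le2L_0+3$. Applying this after each small
step along an arbitrary path gives the required shortening.
\end{proof}

Below, $\Gamma$ is any subgroup of $\Pi$, and $Z$ is a simplicial complex of
dimension $\le k+2$ with a free cocompact $\Gamma$-action. All maps and
homotopies are $\Gamma$-equivariant.

\begin{lem}\label{HLP}
There is $L$ such that the following holds for each $R$ and all large $i$. Let
$u\co Z\to W_R$, and suppose that $q_iu$ is homotopic to $b$ relative to an
invariant subcomplex $Z_0$. Then $u$ is homotopic in $W_{R+L}$, relative to
$Z_0$, to a map $u'$ with $q_iu'=b$.
\end{lem}
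\begin{proof}
It suffices to find shortenings $\beta(z,t)$ of the tracks of the homotopy
that have bounded size, are continuous and equivariant in $z$, and are constant
over $Z_0$. Then $u(z)\cdot\beta(z,t)$ is the required homotopy.

Such shortenings exist locally in $z$. Near $Z_0$ use short geodesics.
Elsewhere, apply \ref{short} to one track and move the ends of the paths
slightly. Refining a cover of $Z/\Gamma$, we get invariant open sets
$U_0,\dots,U_{k+2}$ that cover $Z$ and carry equivariant shortenings $\beta_a$
of size $\le L_1+1$, constant over $Z_0$. Take a subordinate invariant
partition of unity $\chi_a$. Put $t_{-1}=0$ and
$t_a=\min\{t,\chi_0(z)+\dots+\chi_a(z)\}$, and define
$$\beta(z,t)=\prod_{a}\beta_a(z,t_{a-1})^{-1}\beta_a(z,t_a).$$
Where $\chi_a=0$, the $a$th factor is a path followed by its reverse. Using a
cutoff function, shrink it to a constant path before $z$ leaves $U_a$. The
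result has size $\le2(k+3)(L_1+1)$.
\end{proof}

Let $Y$ be the limit of the spaces of closures of $\Pi$-orbits in $\Sigma_i$.
It is compact, because $\diam\Sigma_i\le L_1$. Let $\psi_i\co\Sigma_i\to Y$ be
the $\Pi$-invariant maps given by the Hausdorff approximations. The maps
$\psi_iq_i$ descend to almost $1$-Lipschitz maps on $B(p,R)$. So we may assume
that
\begin{equation}\label{conv}
\psi_iq_i\ \text{ converges uniformly on each }W_R.
\end{equation}

Shrink the factor $\R^d$ in the metric of $S_i$ so much that the resulting
manifolds $S_i'$ converge to $Y$, with approximations induced by
$\psi_i\mathrm{pr}$. The universal cover of $S_i'$ is still isometric to
$\tilde S_i$. So there is a Riemannian submersion $\tilde N_i\to S_i'$, and
\ref{asph} applies to $S_i'$. From now on, we measure subsets of $\Sigma_i$ by
the diameters of their images under $\psi_i$.

\begin{lem}\label{key}
Given $R$ and $\e>0$, the following holds for all large $i$ and $j$. If
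$u,u'\co Z\to W_R$ satisfy $q_ju=q_ju'$, then $q_iu$ and $q_iu'$ are homotopic
with tracks of diameter $<\e$.
\end{lem}
\begin{proof}
Let $s=1$ or $2$, and let $b\co D^s\to\Sigma_j$ be a disk whose boundary has been
lifted to $W_R$. The boundary lift extends to a disk in $W_R$, since $W_R$ is
simply connected. We can choose this disk so that its projection is homotopic
to $b$ rel boundary, because $\Sigma_j$ is simply connected and $q_j$ is onto on
$\pi_2$. By \ref{HLP}, the boundary lift then extends to a lift of $b$ to
$W_{R+L}$.

Subdivide $Z$ finely, and apply this to one vertex and one edge from each
orbit. Over the $1$-skeleton we get a homotopy from $u$ to $u'$ in $W_{R+2L}$
whose tracks lie in fibers of $q_j$. By (\ref{conv}), its composition with
$q_i$ has arbitrarily small tracks when $i,j$ are large.

To extend this composition over the remaining cells of $Z\times[0,1]$, one has
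to fill small spheres of dimension $\ge2$ in $\Sigma_i$ by small disks. The
image of such a sphere in $S_i'$ lies in a small ball, which is aspherical by
\ref{asph}. The choice of these balls is uniform because $Y$ is compact.
Contract the sphere in that ball, lift the contraction to $\tilde S_i$, and
project it to $\Sigma_i$. The number of skeleta is bounded, so the lemma
follows.
\end{proof}

\section{Proof of the finiteness theorem}\label{final}

Suppose that \ref{main} fails. Take a sequence as in Section \ref{tech} whose
normal bundles $\nu_i$ are pairwise topologically inequivalent.

The composition of $f_i$ with the Sharafutdinov retraction is onto, so
$\diam S_i\le D$. If the distance from $p_i$ to $S_i$ is bounded along a
subsequence, then \cite[Corollary 1.3]{BK} gives a contradiction. So we may
assume that $f_i$ misses $S_i$. Then $\nu_i$ has a nowhere zero section.

A vector bundle of given rank over a finite complex is determined, up to
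finitely many possibilities, by its rational Pontrjagin classes and the
rational Euler class on its orientation cover (see \cite[\S4]{BK}). Here the
Euler classes vanish. So it suffices to find, along a subsequence,
homeomorphisms from the $S_i$ to one manifold under which the total rational
Pontrjagin classes $p(\nu_i)$ agree.

The subgroups of $\Pi$ fall into finitely many isomorphism classes, so we may
assume that all $\Gamma_i$ are isomorphic to one group $\Gamma$. If $k\le3$ we
are done: $p(\nu_i)=1$, and only finitely many closed nonnegatively curved
$k$-manifolds have a given fundamental group \cite{Ha}. Assume $k\ge4$.

\medskip
{\it The models.} The group $\Pi$ has finitely many conjugacy classes of
torsion elements. So we may assume that all the kernels $\ker\phi_i$ contain
the same torsion elements. Let $\Gamma_i$ act on $\Sigma_j$ through $\phi_j$,
and on $\R^d$ as it does on the Euclidean factor of $\tilde S_i$.

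The diagonal action on $\Sigma_j\times\R^d$ is free. Indeed, a nontrivial
element $\gamma$ with a fixed point has finite order. Then $\phi_j(\gamma)$ is a
nontrivial deck transformation of $\tilde S_j$ of finite order. It fixes a
point of the Euclidean factor, so it fixes no point of $\Sigma_j$.

Let $\nu_j^0$ be the normal bundle of $\Sigma_j$ in $N_j^0$. We obtain vector
bundles over closed $k$-manifolds,
$$\xi_{ij}=(\nu^0_j\times\R^d)/\Gamma_i\ \longrightarrow\
M_{ij}=(\Sigma_j\times\R^d)/\Gamma_i .$$
For fixed $j$ they fall into finitely many smooth equivalence classes. We show
this by a deformation argument as in \cite{Wi1}. By Bieberbach's theorem, all
the actions of $\Gamma$ on $\R^d$ that occur are affinely conjugate. The
actions on $\nu_j^0$ are given by homomorphisms from $\Gamma$ to the compact Lie
group of isometries of $(N_j^0,\Sigma_j)$. These homomorphisms form a real
algebraic set, which has finitely many components. Along a piecewise smooth
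path in that set, the restrictions to finite subgroups change only by
conjugation, so the diagonal action stays free. By Ehresmann's theorem, the
quotient bundles along the path are smoothly equivalent.

\medskip
{\it Comparison with the models.} Let $i,j$ be large, and write $M=M_{ij}$.
Applying \ref{HLP} to $\tilde f_i$, we get a $\Gamma_i$-equivariant map
$$\sigma_i\co\Sigma_i\times\R^d\to W_{R_0+L}\qquad\text{with}\qquad
q_i\sigma_i=\mathrm{pr}.$$
Define $h\co S_i\to M$ on the universal covers by
$h(a,w)=(q_j\sigma_i(a,w),w)$.

First we check that $h$ is a homotopy equivalence. Put
$\sigma_i^0=\sigma_i(\cdot,0)$. The maps $\sigma_j^0q_j\sigma_i^0$ and
$\sigma^0_i$ have the same composition with $q_j$. By \ref{key} for the trivial
group, $(q_i\sigma_j^0)(q_j\sigma_i^0)\simeq\mathrm{id}$. The same holds with
$i$ and $j$ exchanged. So $h$ is a homotopy equivalence on the universal
covers, and by construction it is an isomorphism on $\pi_1$.

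Compose $\sigma_i$ with the lift of a homotopy inverse of $h$, and apply
\ref{HLP} to $q_j$. This gives a $\Gamma_i$-equivariant map
$$\sigma'\co\Sigma_j\times\R^d\to W_{R_0+2L}\qquad\text{with}\qquad
q_j\sigma'=\mathrm{pr}.$$
Define $g\co M\to S_i$ by $g(b,w)=(q_i\sigma'(b,w),w)$. Then
$$q_j(\sigma'h)=q_j\sigma_i,\qquad q_i(\sigma_ig)=q_i\sigma'.$$
By \ref{key}, there are equivariant homotopies with small tracks
$$\mathrm{pr}\,gh=q_i\sigma'h\simeq q_i\sigma_i=\mathrm{pr},\qquad
\mathrm{pr}\,hg=q_j\sigma_ig\simeq q_j\sigma'=\mathrm{pr}.$$
Keeping the coordinate $w$ fixed, we get homotopies from $gh$ and $hg$ to the
identity maps. By (\ref{conv}), $\psi_i\,\mathrm{pr}\,g=\psi_iq_i\sigma'$ is
close to $\psi_jq_j\sigma'=\psi_j\,\mathrm{pr}$. So the $g$-images of the
tracks of the second homotopy are small as well.

Thus, for any $\e>0$, the map $g\co M_{ij}\to S_i'$ is an $\e$-equivalence once
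$i$ and $j$ are large. Take $\e$ from \ref{rigid}, and fix a large $j$. For all
large $i$, the map $g$ is homotopic to a homeomorphism, and hence so is $h$.

\medskip
{\it Pontrjagin classes.} The manifold $W=W_{R_0+L}/\Gamma_i$ has two smooth
structures, induced from $N_i$ and from $N_j$. For $a=i,j$, the corresponding
tangent bundle is the sum of $q_a^*(T\Sigma_a\oplus\nu_a^0)/\Gamma_i$ and a flat
orthogonal bundle of rank $d$. By Novikov's theorem, the two tangent bundles
have the same rational Pontrjagin classes. Those of a flat orthogonal bundle
are trivial. Pulling back by the map $S_i\to W$ induced by $\sigma_i$, we get
$$p(TS_i)\,p(\nu_i)=h^*\big(p(TM_{ij})\,p(\xi_{ij})\big).$$
Since $h$ is homotopic to a homeomorphism, Novikov's theorem also gives
$p(TS_i)=h^*p(TM_{ij})$. Therefore $p(\nu_i)=h^*p(\xi_{ij})$. Along a
subsequence in $i$, the bundles $\xi_{ij}$ are all smoothly equivalent. This
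gives the required homeomorphisms and proves \ref{main}.\qed

\appendix
\section{Noncollapsed manifolds with collapsing souls}

\begin{proof}[Proof of \ref{example}]
We use a Cheeger deformation. Let $M$ be any closed connected nonnegatively
curved manifold with a nontrivial isometric circle action, for instance the
round $S^2$. Let $\zeta$ be the Killing field of the action. For an integer
$a\ge2$ put
$$N_a=(M\times S^1\times\mathbb C)/S^1,\qquad z(x,w,u)=(z^ax,\,zw,\,zu).$$
The quotient of the product metric is complete and nonnegatively curved. The
slice $w=1$ identifies $N_a$ with $M\times\R^2$.

The rays issuing from a point with $u=0$ are the radial lines in $\mathbb C$,
and the supremum of their Busemann functions is $|u|$. So $S_a=\{u=0\}$ is a
soul. On the slice, the volume element of $N_a$ is the product volume element
times $(1+a^2|\zeta|^2+|u|^2)^{-1/2}$. In the same way,
$$\vol(S_a)=\int_M(1+a^2|\zeta|^2)^{-1/2}\ \longrightarrow\ 0
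\qquad\text{as }a\to\infty .$$

The inclusion of $S_a$ is homotopic to the map $f(x)=[x,1,a]$, whose image has
diameter at most $\diam M$. This image lies in the region
$A=\{a-1\le|u|\le a+1\}$. Every point of $A$ has a representative with $u$ real
and positive, so $\diam A\le\diam M+\pi+2$. On the other hand,
$$\vol(A)\ge\frac{4\pi a\,\vol(M)}{\sqrt{1+a^2\max|\zeta|^2+(a+1)^2}},$$
which is bounded away from zero. So the assumptions of \ref{main} hold with
$D,r,v$ independent of $a$.
\end{proof}

\begin{rmk}\label{lens}
In \ref{main} it is not enough to assume that a noncollapsed ball of bounded
radius carries the rational homology of $N$. Let $\Z_a$ act by scalars on
$S^3\times\mathbb C$. In the quotient, the region $a-1\le|u|\le a+1$ has bounded
diameter, and its volume does not depend on $a$. It contains the image of
$S^3\times\{a\}$, which generates the third rational homology group. However,
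the souls $S^3/\Z_a$ are pairwise nonhomeomorphic.
\end{rmk}

\end{document}
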